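\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Deltad}{\Delta_{\mathsf d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{White noise decompositions of Gaussian fields\\ from the double-angle formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schweiger \cite{S22} proved that a large class of Gaussian fields have a finite-range white noise decomposition with optimal decay. In the discrete setting his proof periodizes a continuum decomposition and then applies a parameter-dependent version of a theorem of P\'olya and Szeg\H{o}. It yields vector-valued kernels and needs two extra hypotheses on the generator.

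We replace this argument by an explicit expansion of $1/z$ as a series of squares of polynomials, obtained by telescoping the double-angle formula. The resulting proof is short and elementary, gives scalar kernels, and needs neither extra hypothesis. One further step covers fractional powers. In particular, discrete fractional Gaussian fields belong to Muirhead's class, which was left open in \cite{S22}.
\end{abstract}

\paragraph{Keywords:} finite range decomposition, Gaussian field, sums of squares, level-set percolation.

\paragraph{MSC subject codes (2020):} 60G15 (35J08, 82B43)

\section{Introduction and main results}

\subsection{Muirhead's class of Gaussian fields}

Muirhead \cite{M22} showed that level-set percolation has a sharp phase transition for every Gaussian field that can be assembled from white noise, scale by scale, with compactly supported kernels. We use his definition in the form given in \cite{S22}.

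\begin{definition}\label{d:F}
Let $d\ge2$ and $\beta>0$, and let $W$ be white noise on $\R^d\times\R^+$. The class $\F_\beta$ contains the fields on $\R^d$ with the law of $\int\q(\cdot-y,t)\ud W(y,t)$, where $\q\in L^2(\R^d\times\R^+)$ is such that
\begin{itemize}
\item[(i)] each $\q(\cdot,t)$ is even;
\item[(ii)] each $\q(\cdot,t)$ is $C^3$, and $\nabla_x^j\q\in L^2\cap L^\infty_{\mathrm{loc}}$ for $0\le j\le3$;
\item[(iii)] the map $t\mapsto\q(\cdot,t)\in L^1(\R^d)$ is continuous and nonzero at some $t_*$;
\item[(iv)] $\q(x,t)=0$ when $|x|>t/2$;
\item[(v)] $\int_t^\infty\|\q(\cdot,\tau)\|_{L^2(\R^d)}^2\ud\tau\le Ct^{-\beta}$ for all $t>0$.
\end{itemize}
It also contains the restrictions of such integrals to $\Z^d$, and for these (ii) is not required.
\end{definition}

The exponents in Muirhead's percolation estimates depend on $\beta$, and the best one can hope for is that $\beta$ equals the decay exponent of the correlations. Schweiger achieved this for the Gaussian free field and the membrane model \cite[Theorem 1.2]{S22}. His result is the case $s\in\{1,2\}$ of the following theorem. Here $\Deltad$ is the nearest-neighbor Laplacian on $\Z^d$, and powers are defined spectrally.

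\begin{theorem}\label{t:fields}
Let $d\ge2$ and $0<s<d/2$. The centered Gaussian field on $\Z^d$ with covariance $(-\Deltad)^{-s}$ is in $\F_{d-2s}$. If $s\ge1/2$, the same holds for the centered Gaussian field on $\R^d$ with covariance $(-\Delta)^{-s}$, mollified by any nonzero even $k\in C^3_c(\R^d)$.
\end{theorem}

For non-integer $s$ the discrete statement answers a question from \cite[Section 1.4]{S22}, and it makes \cite[Theorem 1.2]{M22} available for these fields. As in \cite{S22}, the theorem follows from a general result on quadratic forms, which is our main subject.

\subsection{Finite range decompositions}

\paragraph{Context and previous results}
A finite range decomposition writes the Green form $\Phi$ of an operator $L$ as a sum or integral of positive forms of finite range. Constructions include \cite{HS02} for radial kernels on $\R^d$, and \cite{BGM04,BT06,AKM13} by averaging. Bauerschmidt \cite{B13} introduced the spectral method that we also use: he decomposes the function $1/\lambda$, and controls the range through the wave equation in the continuum and through the degrees of polynomials on graphs.

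Definition \ref{d:F} asks for more. Each piece must have a square root of finite range, so that
\[
\Phi(u,v)=\int_0^\infty(Q_tu,Q_tv)\ud t
\]
with $Q_t$ of range comparable to $t$. The random walk construction of \cite{DGRS23} has this form. It is diffusive, however, and gives only half of the optimal $\beta$; see \cite{M22}.

\paragraph{Schweiger's approach}
In the continuum, Schweiger observed that Bauerschmidt's profile can be chosen to be a square. On graphs the profile has to be periodized, and this destroys the square. He therefore proceeds as follows.
\begin{enumerate}
\item A partial fraction expansion of $(1-\cos x)^{-m}$ and Poisson summation give polynomials that are non-negative on a half-line.
\item A theorem of P\'olya and Szeg\H{o} \cite{PS98} writes each of them in terms of four squares, two of which carry a linear factor. By following the roots, he makes this representation continuous in $t$.
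\item The linear factor is assumed to correspond to an operator $R^*R$ with $R$ of finite range, and $R$ is assumed to satisfy a regularity condition.
\end{enumerate}
The outcome is a vector-valued $Q_t$, whose components are then interleaved in time to meet Definition \ref{d:F}. We know of no other proof of the general discrete result.

\paragraph{Our approach}
We construct the squares directly. The normalized Dirichlet kernels $D_j=\sin(2^j\phi)/(2^j\sin\phi)$ are polynomials in $\cos\phi$, and the double-angle formula gives
\[
D_j^2-D_{j+1}^2=4^j\sin^2\phi\;D_j^4,\qquad\text{hence}\qquad\frac1{\sin^2\phi}=\sum_{j\ge0}\bigl(2^jD_j^2\bigr)^2 .
\]
This is already a series of squares with the right scaling: the $j$-th term has degree of order $2^j$ and is concentrated where $\sin^2\phi\lesssim4^{-j}$. Its tails decay only at a fixed polynomial rate. Telescoping a second time, along the products $D_0D_1\cdots D_k$, makes the decay faster than every power. Higher negative powers are obtained by multiplying the series by itself.

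Several ingredients are borrowed. Products of dyadically scaled kernels are a classical source of rapid decay, as in the construction of test functions by repeated convolution \cite[Section 1.3]{H83}. To pass from $1/\sin^2\phi$ to $1/(1-\cos\phi)$ we use the scalar form of the identity behind the linear solver of Peng and Spielman \cite{PS14}. Iterating their identity also produces a series of squares, but with diffusive scaling. Fractional powers are reached by integrating over a mass, as in \cite{BGM04,Mi16}. The continuum case, the passage from spectral bounds to kernel bounds, and the application to fields follow \cite{B13,S22}; we include their proofs. The contribution of this paper is Section \ref{s:Pstar}.

\subsection{Main result}

The setting is that of \cite{B13,S22}. Let $X$ be a locally compact separable metric space with a Radon measure of full support, and write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(X)$. Let $L$ be the generator of a regular closed symmetric positive semidefinite form, and put
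\[
\Phi(u,v)=(L^{-1/2}u,L^{-1/2}v),\qquad u,v\in D(\Phi)=D(L^{-1/2}).
\]
Let $N_r(A)=\{x\colon\dist(x,A)<r\}$. An operator $Q$ has \emph{range at most $r$} if $Qu$ vanishes almost everywhere outside $N_r(\supp u)$ for each $u\in C_c(X)$.

Fix $\gamma>0$ and, as in \cite{B13}, a non-decreasing function $\theta\colon(0,\infty)\to(0,\infty)$. The continuum and discrete propagation conditions are
\begin{gather}
\cos(tL^{\gamma/2})\text{ has range at most }\theta(t)\text{ for all }t>0,\tag{$P$}\label{e:P}\\
\spec L\subset[0,B],\text{ and }L^{\gamma n}\text{ has range at most }\theta(n)\text{ for all }n\in\N.\tag{$P^*$}\label{e:Pstar}
\end{gather}
Here $B>0$ and $\N=\{1,2,\dots\}$. The heat kernel condition asks that each $\e^{-rL}$ have a continuous kernel $h_r$ and that, for some $\alpha>0$ and some bounded function $\omega$,
\begin{equation}\tag{$H$}\label{e:H}
h_r(x,x)\le\omega(x)\,r^{-\alpha/2}\qquad\text{for all }x\in X,\ r>0.
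\end{equation}

\begin{theorem}\label{t:main}
Let $\gamma>0$ and assume \eqref{e:P} or \eqref{e:Pstar}. There are self-adjoint operators $Q_t$ on $L^2(X)$, $t>0$, such that $Q_t$ has range at most $\theta(t)$, has norm at most $Ct^{(2-\gamma)/(2\gamma)}$, and
\begin{equation}\label{e:decomp}
\Phi(u,v)=\int_0^\infty(Q_tu,Q_tv)\ud t\qquad\text{for all }u,v\in D(\Phi).
\end{equation}
Under \eqref{e:Pstar} we have $Q_t=0$ for $t<1$. If \eqref{e:H} holds, these same operators have continuous kernels $q_t$, and for all $t>0$ and $x,y\in X$,
\begin{equation}\label{e:kernel}
|q_t(x,y)|\le\frac{C_\alpha\sqrt{\omega(x)\omega(y)}}{t^{(2\alpha+\gamma-2)/(2\gamma)}},
\qquad
\|q_t(x,\cdot)\|\le\frac{C_\alpha\sqrt{\omega(x)}}{t^{(\alpha+\gamma-2)/(2\gamma)}}.
\end{equation}
Apart from the indicated dependence on $\alpha$, the constants depend only on $\gamma$ and, under \eqref{e:Pstar}, on $B$.
\end{theorem}

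\subsection{Further discussion}

\paragraph{Comparison with Schweiger's theorem}
Theorem \ref{t:main} contains the main theorem of \cite{S22}, which is Theorem 1.3 there. Under \eqref{e:P} it gives part (i) directly. Part (ii) assumes \eqref{e:Pstar}, $1/\gamma\in\N$, and a factorization $(2B)^\gamma-L^\gamma=R^*R$ in which $R$ has range $\theta_R$ and values in $L^2(X,\HH_0)$. Its kernel bounds also assume a regularity condition on $R$. It provides operators with values in $L^2(X,\R^2\times\HH_0^2)$ and range at most $\max(\theta(t),\theta(t-1)+\theta_R)$.

To recover that statement, take $u\mapsto(Q_tu,0,0,0)$. The first bound in \eqref{e:kernel} implies the one stated there with $\sup\omega$, and the second is the same. The formula required for $t<1$, namely $q_t(x,y)=F(t)t^{(1-\gamma)/\gamma}\mathbf 1_{x=y}e_1$ with $F$ bounded and non-negative, holds with $F=0$. The operator $R$ plays no role, and the condition $1/\gamma\in\N$ is removed.

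\paragraph{Dependence on $t$}
Under \eqref{e:Pstar} our operators are piecewise continuous in $t$, whereas the construction in \cite{S22} arranges continuity. Continuity is not part of the theorem there, and Definition \ref{d:F} requires it at only one point.

\section{Proofs}

We write $s=1/\gamma$, and use $z$ for the spectral variable of $L^\gamma$. Constants may change from line to line.

\subsection{The decomposition under \texorpdfstring{\eqref{e:P}}{(P)}}\label{s:P}

The first lemma reduces both cases of Theorem \ref{t:main} to a problem in one real variable. Its proof follows that of \cite[Theorem 1.1]{B13}.

\begin{lemma}\label{l:reduction}
Let $I\subset[0,\infty)$ be an interval containing $\spec L^\gamma$. Suppose that $p_t(z)$ is real, jointly measurable in $t>0$ and $z\in I$, and satisfies
\begin{align}
\int_0^\infty t^{2s-1}p_t(z)^2\ud t&=z^{-s}&&\text{for }z\in I\setminus\{0\},\label{e:a}\\
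|p_t(z)|&\le C_l(1+t^2z)^{-l}&&\text{for }z\in I,\ t>0,\ l\in\N.\label{e:b}
\end{align}
Then $Q_t=t^{s-1/2}p_t(L^\gamma)$ has norm at most $C_1t^{s-1/2}$ and satisfies \eqref{e:decomp}. Under \eqref{e:H} it has a continuous kernel satisfying \eqref{e:kernel}.
\end{lemma}

\begin{proof}
The norm bound follows from \eqref{e:b}. For $u\in D(\Phi)$ the spectral measure of $u$ has no atom at $0$. Integrating \eqref{e:a} against it gives \eqref{e:decomp} for $u=v$, and polarization gives the general case.

Now assume \eqref{e:H}. The functions $h_r^x=h_r(x,\cdot)$ lie in $L^2(X)$ and satisfy the semigroup identities\footnote{Let $u_i\in C_c(X)$ be probability densities whose supports shrink to $x$. By continuity of the kernel, $(\e^{-rL}u_i,\e^{-rL}u_j)\to h_{2r}(x,x)$ as $i,j\to\infty$, so $\e^{-rL}u_i$ converges in $L^2$. Testing against $C_c(X)$ identifies the limit as $h_r^x$, and both identities follow in the limit.}
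\[
(h_r^x,h_r^y)=h_{2r}(x,y),\qquad h^x_{r+r'}=\e^{-r'L}h_r^x.
\]
Hence $h_r^x\in L^2(X)$ depends continuously on $(r,x)$, and $\|h_r^x\|\le\sqrt{\omega(x)}\,r^{-\alpha/4}$. Let $l=\lfloor\alpha/4\rfloor+1$ and $\tau=t^{2s}$, and set
\[
S=(1+\tau L)^{-l}=\frac1{\Gamma(l)}\int_0^\infty r^{l-1}\e^{-r}\e^{-r\tau L}\ud r,
\qquad
v_x=\frac1{\Gamma(l)}\int_0^\infty r^{l-1}\e^{-r}h^x_{r\tau}\ud r .
\]
The second integral converges in $L^2(X)$, and
\[
\|v_x\|\le C_\alpha\sqrt{\omega(x)}\,t^{-\alpha s/2}.
\]
Since $\omega$ is bounded, $x\mapsto v_x$ is continuous by dominated convergence. For $u\in L^2(X)$ we have $Su(x)=(v_x,u)$ almost everywhere.

If $z=\lambda^\gamma$, then $\tau\lambda=(t^2z)^s$. So \eqref{e:b} shows that $G=(1+\tau L)^{2l}p_t(L^\gamma)$ is bounded, uniformly in $t$. Now $Q_t=t^{s-1/2}SGS$, and this operator has the continuous kernel
\[
q_t(x,y)=t^{s-1/2}(Gv_x,v_y).
\]
Indeed, $q_t(x,\cdot)=t^{s-1/2}SGv_x$, and $SGSu(x)=(v_x,GSu)=(SGv_x,u)$. Using $\|S\|\le1$ and the bound on $v_x$, we get
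\[
|q_t(x,y)|\le C_\alpha\sqrt{\omega(x)\omega(y)}\,t^{s-1/2-\alpha s},
\qquad
\|q_t(x,\cdot)\|\le C_\alpha\sqrt{\omega(x)}\,t^{s-1/2-\alpha s/2}.
\]
These are the bounds \eqref{e:kernel}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} under \eqref{e:P}]
Take a nonzero real $\psi\in C_c^\infty((0,1))$ and let $\varphi(\xi)=\int_0^1\psi(r)\cos(r\xi)\ud r$. This is a nonzero even Schwartz function. After multiplying $\psi$ by a constant we have $\int_0^\infty t^{2s-1}\varphi(t)^2\ud t=1$. Then $p_t(z)=\varphi(t\sqrt z)$ satisfies \eqref{e:a} by scaling and \eqref{e:b} by rapid decay, with $I=[0,\infty)$. By \eqref{e:P},
\[
p_t(L^\gamma)=\int_0^1\psi(r)\cos(rtL^{\gamma/2})\ud r
\]
has range at most $\theta(t)$. Lemma \ref{l:reduction} gives the remaining claims.
\end{proof}

\subsection{The decomposition under \texorpdfstring{\eqref{e:Pstar}}{(P*)}}\label{s:Pstar}

Here $p_t$ has to be a polynomial of degree at most $t$. We first find a series of squares and then convert the summation index into $t$.

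\begin{lemma}\label{l:squares}
For each $m\in\N$ there are real polynomials $g_1,g_2,\dots$ with $\deg g_n\le12m\,n^{1/(2m)}$ such that, for all $0<z\le1$ and $l\in\N$,
\begin{equation}\label{e:squares}
z^{-m}=\sum_{n=1}^\infty g_n(z)^2,\qquad|g_n(z)|\le C_{m,l}\,(1+n^{1/m}z)^{-l}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: An identity for $1/z$.}
Write $z=1-\cos\phi$ with $0<\phi\le\pi/2$, so that $\sin^2\phi=z(2-z)\ge z$. For $k\ge0$ let
\[
D_k=\frac{\sin(2^k\phi)}{2^k\sin\phi}=\prod_{j=0}^{k-1}\cos(2^j\phi),\qquad P_k=D_0D_1\cdots D_k.
\]
The product shows that $D_k$ is a polynomial in $z$ of degree $2^k-1$ and that $|D_k|\le1$. The quotient shows that $4^kzD_k^2\le1$. Together,
\begin{equation}\label{e:Dbound}
D_k^2\le\frac2{1+4^kz}.
\end{equation}
We have $D_j^2-D_{j+1}^2=D_j^2\sin^2(2^j\phi)=4^j\sin^2\phi\;D_j^4$. As $D_0=1$, it follows that
\[
P_k^2-P_{k+1}^2=P_k^2\,(1-D_{k+1}^2)=\sin^2\phi\sum_{j=0}^k4^jP_k^2D_j^4 .
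\]
The left-hand sides sum to $1$, because $P_0=1$ and $P_k\to0$. Therefore
\begin{equation}\label{e:identity}
\frac1z=\frac12+\frac{(2-z)^2}{2\sin^2\phi}
=\frac12+\sum_{k=0}^\infty\sum_{j=0}^k4^j\left(\frac{2-z}{\sqrt2}\,P_kD_j^2\right)^2 .
\end{equation}

\emph{Step 2: The case $m=1$.}
Let $f_1=1/\sqrt2$. Let $f_2,f_3,\dots$ list the polynomials in parentheses in \eqref{e:identity} in order of increasing $k$, the one with index $(k,j)$ being repeated $4^j$ times. Then $1/z=\sum_nf_n^2$ and $|f_n|\le\sqrt2$.

There are $(4^{k+1}-1)/3$ entries with a given $k$, so the position $n$ of any of them satisfies $4^{k-1}\le n\le4^{k+1}$. For such an entry,
\[
\deg f_n\le1+\sum_{i=0}^k(2^i-1)+2(2^k-1)\le2^{k+2}\le8\sqrt n .
\]
If $k\ge2l$, apply \eqref{e:Dbound} to the last $2l$ factors of $P_k$. Each of these has $D_i^2\le2\cdot4^{2l}/(1+nz)$, and all other factors $D_i$ are at most $1$ in absolute value. Thus
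\begin{equation}\label{e:fbound}
|f_n(z)|\le C_l(1+nz)^{-l}.
\end{equation}
The remaining entries have $n\le4^{2l}$, and for them \eqref{e:fbound} follows from $|f_n|\le\sqrt2$ and $z\le1$.

\emph{Step 3: General $m$.}
Taking the $m$-th power gives $z^{-m}=\sum_{\N^m}(f_{n_1}\cdots f_{n_m})^2$. Enumerate the tuples $(n_1,\dots,n_m)$ so that their largest entry is non-decreasing, and let $g_n$ be the product belonging to the $n$-th tuple. Exactly $r^m$ tuples have all entries at most $r$, so the largest entry of the $n$-th tuple is $r=\lceil n^{1/m}\rceil\le2n^{1/m}$. Hence $\deg g_n\le8m\sqrt r\le12m\,n^{1/(2m)}$. For the bound in \eqref{e:squares}, apply \eqref{e:fbound} to one factor $f_r$ and bound the others by $\sqrt2$.
\end{proof}

\begin{lemma}\label{l:poly}
For each $s>0$ there are real polynomials $p_t$ that satisfy \eqref{e:a} and \eqref{e:b} with $I=[0,1]$, have degree at most $t$, and vanish for $t<1$. Their coefficients are continuous in $t$ outside a discrete set.
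\end{lemma}

The theorem of \cite{S22} needs only Step 1 of the proof. Step 2 gives the extension to fractional powers.

\begin{proof}
Let $m=\lceil s\rceil$ and take $g_n$ from Lemma \ref{l:squares}. The bound in \eqref{e:squares} extends to $z=0$ by continuity. Put
\[
t_n=12m\,n^{1/(2m)},\qquad J_n=[t_n,t_{n+1}),\qquad V_n=\int_{J_n}t^{2s-1}\ud t,
\]
and set $p_t=0$ for $t<t_1$. For $t\in J_n$ we have $\deg g_n\le t$ and $t^2\le C_mn^{1/m}$.

\emph{Step 1: Integer $s$.}
If $s=m$, then $V_n=(12m)^{2m}/(2m)$ does not depend on $n$. Set $p_t=V_n^{-1/2}g_n$ for $t\in J_n$. Then \eqref{e:a} and \eqref{e:b} follow from the two statements in \eqref{e:squares}.

\emph{Step 2: Non-integer $s$.}
Now $s<m$. By scaling, $z^{-s}=c\int_0^\infty r^{m-s-1}(z+r)^{-m}\ud r$ for a constant $c>0$. The substitution $r=\rho/(1-\rho)$ turns this into
\begin{equation}\label{e:mass}
z^{-s}=\int_0^1\bigl(\rho+(1-\rho)z\bigr)^{-m}\,\sigma(\mathrm d\rho),\qquad
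\sigma(\mathrm d\rho)=c\,\rho^{m-s-1}(1-\rho)^{s-1}\ud\rho .
\end{equation}
With $N=n^{1/m}$, define
\[
g_{n,\rho}(z)=(1+N\rho)^m\,g_n\bigl(\rho+(1-\rho)z\bigr),\qquad
\sigma_n(\mathrm d\rho)=(1+N\rho)^{-2m}\sigma(\mathrm d\rho).
\]
For $z\in[0,1]$ we have $\max(\rho,z)\le\rho+(1-\rho)z\le1$. So \eqref{e:squares}, used with exponent $l+m$, and \eqref{e:mass} give
\begin{equation}\label{e:frac}
|g_{n,\rho}(z)|\le C_{m,l}(1+Nz)^{-l},\qquad
z^{-s}=\sum_{n=1}^\infty\int_0^1g_{n,\rho}(z)^2\,\sigma_n(\mathrm d\rho)\quad(z>0).
\end{equation}
Since $1+N\rho\ge N(\rho+(1-\rho)/N)$, formula \eqref{e:mass} at $z=1/N$ shows that the total mass $M_n$ of $\sigma_n$ is at most $N^{s-m}=n^{s/m-1}$. On the other hand, $V_n$ is a constant multiple of $(n+1)^{s/m}-n^{s/m}$. Hence $M_n\le C_sV_n$.

Let $\rho_n\colon J_n\to[0,1)$ be the increasing homeomorphism that carries the probability measure $t^{2s-1}\ud t/V_n$ to $\sigma_n/M_n$, and set
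\[
p_t=(M_n/V_n)^{1/2}\,g_{n,\rho_n(t)}\qquad\text{for }t\in J_n.
\]
This polynomial has degree at most $t$, its coefficients are continuous on $J_n$, and \eqref{e:frac} gives \eqref{e:b} and \eqref{e:a}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} under \eqref{e:Pstar}]
Take $p_t$ from Lemma \ref{l:poly}. The polynomials $B^{-1/2}p_t(z/B^\gamma)$ satisfy \eqref{e:a} and \eqref{e:b} on $I=[0,B^\gamma]$, with constants that now depend on $B$. Lemma \ref{l:reduction} therefore applies to
\[
Q_t=B^{-1/2}\,t^{s-1/2}\,p_t(L^\gamma/B^\gamma).
\]
This operator vanishes for $t<1$. It is a linear combination of the $L^{\gamma n}$ with $0\le n\le t$, so it has range at most $\theta(t)$.
\end{proof}

\subsection{Application to Gaussian fields}

\begin{proof}[Proof of Theorem \ref{t:fields}]
Take $\gamma=1/s$, and $L=(-\Deltad)^s$ or $L=(-\Delta)^s$. The symbol of $L$ is comparable to $|\xi|^{2s}$, on $[-\pi,\pi]^d$ or on $\R^d$ respectively. Thus \eqref{e:H} holds with $\alpha=d/s$ and constant $\omega$. Since $2s<d$, we also have $C_c(X)\subset D(\Phi)$. The operators $Q_t$ constructed above are Fourier multipliers with real even symbols, so they are convolutions with even functions, again denoted by $q_t$. By \eqref{e:kernel},
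\begin{equation}\label{e:L2}
\|q_t\|^2\le Ct^{2s-d-1}.
\end{equation}

\emph{Step 1: Discrete fields.}
Condition \eqref{e:Pstar} holds with $B=(4d)^s$ and $\theta(t)=t+1$. As $q_t=0$ for $t<1$, every $q_t$ is supported in $\{|x|\le2t\}$. Extend $q_t$ to $\R^d$ by making it constant on the open unit cubes centered at lattice points, and zero on their faces. With $a=4+2\sqrt d$, set
\[
\q(x,t)=a^{-1/2}q_{t/a}(x).
\]
By \eqref{e:decomp}, the resulting field has covariance $\Phi(\delta_x,\delta_y)$ at $x,y\in\Z^d$. In particular $\q\in L^2$.

Properties (i) and (iv) of Definition \ref{d:F} hold by construction, and (v) with $\beta=d-2s$ follows by integrating \eqref{e:L2}. By Lemma \ref{l:poly}, the map $t\mapsto\q(\cdot,t)\in L^1$ is continuous outside a discrete set. It is not almost everywhere zero, because $\Phi(\delta_0,\delta_0)>0$. This gives (iii).

\emph{Step 2: Continuous fields.}
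Condition \eqref{e:P} holds with $\theta(t)=2t$, by finite propagation speed for the wave equation. The symbol of $Q_t$ is $t^{s-1/2}\varphi(t|\xi|)$, so
\begin{equation}\label{e:scaling}
q_t(x)=t^{s-1/2-d}q_1(x/t),
\end{equation}
where $q_1$ is continuous and supported in $\{|x|\le2\}$. Choose $r>0$ with $\supp k\subset\{|x|\le r\}$. Set $\q(\cdot,t)=0$ for $t\le2r$, and
\[
\q(\cdot,t)=\tfrac12\,k*q_{(t-2r)/4}\qquad\text{for }t>2r.
\]
By \eqref{e:decomp}, the resulting field has covariance $\Phi(k(\cdot-x),k(\cdot-y))$, which is that of the mollified field. Properties (i) and (iv) hold by construction.

For (ii), let $\partial$ be a partial derivative in $x$ of order at most $3$. Then $\partial k\in C_c(\R^d)$, so \eqref{e:decomp} gives $\|\partial\q\|_{L^2(\R^d\times\R^+)}^2=\Phi(\partial k,\partial k)<\infty$. By \eqref{e:scaling} we have $\|\partial k*q_t\|_\infty\le Ct^{s-1/2}$, which is bounded on bounded intervals since $s\ge1/2$.

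The map $t\mapsto k*q_t\in L^1$ is continuous for $t>0$ by \eqref{e:scaling}, and it is not identically zero because $\Phi(k,k)>0$. This gives (iii). Finally, (v) follows for $t\ge4r$ from \eqref{e:L2} and $\|k*q_t\|\le\|k\|_{L^1}\|q_t\|$, and for $t<4r$ from $\q\in L^2$.
\end{proof}

\end{document}
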